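\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{kreck}{Kreck's theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\TSpin}{\mathrm{TopSpin}}

\begin{document}

\title{Finite group actions on $4$-manifolds up to stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the equivariant form of the stabilization theorem of Wall and Gompf. If two smooth, orientation-preserving actions of a finite group on closed oriented $4$-manifolds are equivariantly homeomorphic, then they become equivariantly diffeomorphic after connected sums with $S^2\times S^2$ along free orbits. There is no restriction on the group, the singular set or the fundamental group, and the result holds for all closed oriented $4$-orbifolds. For groups that are cyclic or of odd order, we also show that a single invariant in $\Z/2$ decides whether a locally linear action can be smoothed after stabilizing.
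\end{abstract}

\maketitle

\section{Introduction}

Two smooth actions of a finite group $G$ on $4$-manifolds form an \emph{exotic pair} if they are equivariantly homeomorphic but not equivariantly diffeomorphic. A locally linear action is \emph{nonsmoothable} if it is not equivariantly homeomorphic to any smooth one. Unless we say otherwise, actions are effective and orientation-preserving, and the manifolds acted on are closed, connected and oriented.

Both phenomena are common. Exotic pairs have been built from logarithmic transforms, from knotted surfaces and configurations of surfaces, and lately with the help of real Seiberg--Witten theory; see \cite{Ue,FSS,KR,Mi,Ba,JT}. Nonsmoothable actions exist even on standard manifolds such as the K3 surface \cite{LN,Ki}. In the absence of a group action, the differences that gauge theory detects disappear after connected sums with $S^2\times S^2$. We ask whether the same happens for actions, or whether the singular set can carry a difference between the two categories that survives.

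A \emph{stabilization} of a $G$-manifold $X$ is the equivariant connected sum with $|G|$ copies of $S^2\times S^2$ along a free orbit. On the quotient orbifold it is the connected sum with one copy of $S^2\times S^2$ at a regular point. The regular points form a connected set, so the choice of orbit does not matter.

\begin{theorem}\label{t:main}
Let $G$ be a finite group acting smoothly on $4$-manifolds $X_0$ and $X_1$. If $X_0$ and $X_1$ are equivariantly homeomorphic, then they become equivariantly diffeomorphic after the same finite number of stabilizations. More generally, any two homeomorphic closed oriented smooth $4$-orbifolds are stably diffeomorphic.
\end{theorem}

For the trivial group this is due to Wall \cite{Wall} in the simply-connected case and to Gompf \cite{Go} in general. Gompf's theorem, or Kreck's stable classification \cite{Kr2}, also handles free actions. Together with the uniqueness of topological normal bundles \cite{FQ}, it covers actions whose singular set is an embedded surface. For surfaces, finer results on stable isotopy are proved in \cite{CK,Ga,GOP}. Kang, Park and Taniguchi \cite{KPT} recently used Gompf's theorem to prove a Wall-type result on extending free involutions of $3$-manifolds. To our knowledge, the question has been open for general actions.

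The difficulty lies at the singular strata of dimensions $0$ and $1$. Near these, an equivariant homeomorphism provides only an $h$-cobordism between the boundaries of two neighborhoods. Its fundamental group often contains a nonabelian free group, where Freedman's theory is not available, and even an $s$-cobordism between spherical space forms need not be a product \cite{CS1}. We show that these $h$-cobordisms are always \emph{stably} products. The proof combines the rigidity of Haken manifolds \cite{Wa}, a computation in spin bordism due to Teichner \cite{Te}, and Kreck's modified surgery \cite{Kr2}. The equivariant Laudenbach--Po\'enaru theorem of Meier and Scott \cite{MS} then lets us fill the singular set back in.

The same argument applies to the existence of smooth structures. Write $\ks$ for the Kirby--Siebenmann invariant.

\begin{theorem}\label{t:smoothing}
Let a finite group $G$ act locally linearly on a topological $4$-manifold $X$. Assume that no isotropy group acts as a noncyclic subgroup of $SO(3)\subset SO(4)$, which is automatic if $G$ is cyclic or has odd order. There is an invariant $\ks_G(X)\in\Z/2$ that vanishes if and only if the action becomes smoothable after finitely many stabilizations, and
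\[ \ks(X)=|G|\cdot\ks_G(X). \]
In particular, if $|G|$ is odd and $X$ admits a smooth structure, then every locally linear action of $G$ on $X$ is stably smoothable.
\end{theorem}

Thus the nonsmoothable actions of odd order in \cite{LN,Ki} all become smoothable, and by Theorem~\ref{t:main} the smoothing is stably unique. The orientation hypothesis in Theorem~\ref{t:main} is necessary (Remark~\ref{r:orientation}). Our method gives no bound on the number of stabilizations, and it does not remove the hypothesis on isotropy groups from Theorem~\ref{t:smoothing}.

\begin{question}
Does Theorem~\ref{t:smoothing} hold for actions with dihedral or polyhedral isotropy along arcs?
\end{question}

Section~2 describes the neighborhood of the singular set, treats the $h$-cobordisms that arise there, and proves Theorem~\ref{t:main}. Section~3 contains the proof of Theorem~\ref{t:smoothing}.

\section{Stable equivalence of group actions}

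We work in the quotient. The plan is to cut out a neighborhood of the singular set, to show that what remains is well defined up to stable homeomorphism, and then to pass from homeomorphisms to diffeomorphisms. We abbreviate $M\#k(S^2\times S^2)$ to $M^{\#k}$. Isomorphisms of fundamental groups are compared up to inner automorphisms.

\subsection{Neighborhoods of the singular set}

By an \emph{orbifold} we mean a closed connected oriented $4$-orbifold $\cO$, locally modeled on $\R^4/\Gamma$ with $\Gamma\subset SO(4)$ finite. It is topological or smooth according to its transition maps. Homeomorphisms and diffeomorphisms of orbifolds are required to lift locally to equivariant ones.

The subspace of $\R^4$ fixed by a nontrivial $\Gamma$ has dimension at most $2$. Let $F\subset\cO$ be the set of singular points where this dimension is $2$, and let $\Lambda$ be the set of remaining singular points. Then $\Lambda$ is a finite graph, possibly with isolated vertices, and along its edges the local group is a noncyclic subgroup of $SO(3)$. The local groups along $F$ are cyclic. The space $\cO\setminus\Lambda$ is a manifold, in which $F$ is a properly embedded locally flat surface. Homeomorphisms of orbifolds preserve $\Lambda$, $F$ and the orders of the local groups.

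A \emph{linear neighborhood} of the singular set is a pair $(N,\nu)$ as follows.
\begin{enumerate}
\item $N$ is a closed neighborhood of $\Lambda$ with bicollared boundary. It is a smooth orbifold made of $0$-handles $B^4/\Gamma_v$ at the vertices and $1$-handles $[-1,1]\times B^3/\Gamma_e$ along the edges, where the groups act linearly. We identify $N\setminus\Lambda$ with $\partial N\times(0,1]$.
\item $\nu$ is the unit disk bundle of a normal vector bundle of $F$ in $\cO\setminus\Lambda$. It meets $N\setminus\Lambda$ in the product of $(0,1]$ with a smooth tubular neighborhood of the singular link of $\partial N$.
\end{enumerate}
Every smooth orbifold has a smooth linear neighborhood, by the equivariant tubular neighborhood theorem. Here a normal fiber $D^2/\Z_n$ is regarded as a disk with structure group $O(2)/\Z_n\cong O(2)$. In a topological orbifold with a linear neighborhood, we extend the smooth structure of $N$ over the surface $F$ and the bundle $\nu$. So $N\cup\nu$ is a smooth orbifold in both cases.

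Let $M$ be the closure of $\cO\setminus(N\cup\nu)$, which we call the \emph{exterior}, and put $Y=M\cap N$. The exterior is a compact connected oriented manifold, and its fundamental group is that of the regular part of $\cO$. Its boundary is the union of $Y$ and a circle bundle over a compact part of $F$. We round corners without comment.

\begin{lemma}\label{l:links}
Each component of $Y$ is either a spherical space form, or is irreducible with nonempty toral boundary. In the second case it is Haken and aspherical.
\end{lemma}

\begin{proof}
The components of $Y$ correspond to those of $\Lambda$. An isolated vertex whose group acts freely on $S^3$ gives a space form. For any other vertex $v$, the points of $S^3$ with nontrivial stabilizer form a nonempty union of great circles. Let $Y_v$ be the quotient by $\Gamma_v$ of the exterior of this union. Two great circles either meet or have linking number $\pm1$, so no $2$-sphere separates the union. Its exterior is therefore irreducible, and so is $Y_v$.

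The remaining components of $Y$ are obtained by gluing the $Y_v$ along surfaces, one for each edge $e$. Since $S^2/\Gamma_e$ has three cone points, these surfaces are pairs of pants. An essential simple closed curve in one of them is boundary parallel, so it has nontrivial image under $\pi_1(Y_v)\to\Gamma_v$. Hence the gluing surfaces are incompressible and the result is irreducible. Its boundary consists of the tori around the singular link of $\partial N$.
\end{proof}

Consider two orbifolds with linear neighborhoods. We call a diffeomorphism $\partial M_0\to\partial M_1$ \emph{admissible} if it takes $Y_0$ to $Y_1$, and on the rest of the boundary is a fiberwise isometry of circle bundles respecting the orders of the local groups along $F$.

\begin{lemma}\label{l:extend}
An admissible diffeomorphism extends to a diffeomorphism of orbifolds $N_0\cup\nu_0\to N_1\cup\nu_1$.
\end{lemma}

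We use the theorem of Meier and Scott \cite{MS}. An action of a finite group on $\natural^r(S^1\times B^3)$ is \emph{linearly parted} if it preserves a decomposition into $0$- and $1$-handles, with the stabilizer of each handle acting linearly on it. They prove that a linearly parted action is determined, relative to the boundary, by its restriction to the boundary. That is, every equivariant diffeomorphism between the boundaries of two linearly parted actions extends to an equivariant diffeomorphism of the handlebodies.

\begin{proof}
A smooth fiberwise isometry of circle bundles lifts in orbifold charts to a smooth family of orthogonal maps. So it extends radially over the part of $\nu_0$ outside $\Int N_0$. After straightening in a collar, we obtain in particular a diffeomorphism of $3$-orbifolds $\varphi\colon\partial N_0\to\partial N_1$. It remains to extend $\varphi$, and we may assume that $N_0$ is connected.

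By van Kampen's theorem, $\pi_1^{\rm orb}(\partial N_i)\to\pi_1^{\rm orb}(N_i)$ is an isomorphism, and both are the fundamental group of the finite graph of groups $(\Gamma_v,\Gamma_e)$. This group is virtually free. Choose a torsion-free normal subgroup of finite index for $i=0$, and take its image under $\varphi_*$ for $i=1$. The corresponding covers of the $N_i$ are orientable $1$-handlebodies with linearly parted actions of the same deck group, and $\varphi$ lifts to an equivariant diffeomorphism of their boundaries. Extend it by \cite{MS} and pass to the quotients.
\end{proof}

\subsection{$h$-cobordisms of $3$-manifolds}

The following result \cite[Corollary 3]{Kr2} holds in the smooth category, and also in the topological category with $BSTOP$ in place of $BSO$.

\begin{kreck}
Let $B\to BSO$ be a $2$-coconnected fibration, and let $W$ be a cobordism rel boundary between compact connected $4$-manifolds $M_0$ and $M_1$ of equal Euler characteristic. Suppose that the stable normal bundle of $W$ lifts to $B$, and that both restrictions $M_i\to B$ are $2$-connected. Then, for some $k$, the identification $\partial M_0=\partial M_1$ extends to an isomorphism $M_0^{\#k}\to M_1^{\#k}$ that commutes up to homotopy with the maps to $B$.
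\end{kreck}

To apply it to space forms we need a fact about the Atiyah--Hirzebruch spectral sequence
\[ E^2_{p,q}=H_p(\pi;\Omega_q^{\Spin})\ \Longrightarrow\ \Omega^{\Spin}_{p+q}(B\pi). \]
It is contained in Teichner's thesis \cite{Te}, and we include a short proof. Recall that $d_2\colon E^2_{p,1}\to E^2_{p-2,2}$ is dual to $Sq^2$, and that $d_2\colon E^2_{p,0}\to E^2_{p-2,1}$ is reduction mod $2$ followed by the dual of $Sq^2$.

\begin{lemma}\label{l:ahss}
If a finite group $\pi$ acts freely and orthogonally on $S^3$, then $E^\infty_{2,2}=0$. The same holds for topological spin bordism.
\end{lemma}

\begin{proof}
The second statement follows from the first, since $\Omega_q^{\Spin}\cong\Omega_q^{\TSpin}$ for $q\le3$. A Sylow $2$-subgroup of $\pi$ is cyclic or generalized quaternion, and it surjects on mod $2$ homology. By naturality we may assume that $\pi$ is one of these groups.

If $\pi$ is cyclic, $Sq^2\colon H^2\to H^4$ is an isomorphism, so $E^3_{2,2}=0$. For $\pi=\Z/4$ the differential $E^2_{5,0}\to E^2_{3,1}$ is also onto, and $H_4(\pi;\Z)=0$. Hence $\Omega_4^{\Spin}(B\Z/4)$ is detected by the signature.

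Let $\pi$ be quaternion of order $2^n$. It is generated by two elements $g_1,g_2$ of order $4$, which form a basis of $H_1(\pi;\Z/2)$. They give two maps $L(4,1)\to B\pi$, and so, after a choice of spin structures, classes $l_1,l_2\in\Omega^{\Spin}_3(B\pi)$. Let $y$ be the class of $S^3/\pi$, whose image generates $H_3(\pi;\Z)=\Z/2^n$. The image of $l_a$ in this group is killed by $4$. So there is a multiple $m_a$ of $2^{n-2}$ such that $l_a-m_ay$ has filtration at most $2$. Let
\[ z_a\in E^\infty_{2,1}=H_2(\pi;\Z/2)\cong(\Z/2)^2 \]
be its leading term.

We check that $z_1,z_2$ is a basis. Let $\chi\colon\pi\to\Z/2$ be a homomorphism. The filtration of $\Omega_3^{\Spin}(B\Z/2)\cong\Z/8$ is the one by powers of $2$, so
\[ \chi_*(l_a-m_ay)\equiv 2\,\langle\chi^2,z_a\rangle \pmod 4 . \]
We have $m_a\chi_*(y)\equiv0\pmod4$. For $n\ge4$ this is clear, and for $n=3$ it holds because $\chi^3=0$ makes $\chi_*(y)$ even. Up to sign, the isomorphism with $\Z/8$ sends a spin $3$-manifold with a class in $H^1(-;\Z/2)$ to half the difference of the Rokhlin invariants of the two spin structures that differ by this class \cite{KT}. The two Rokhlin invariants of $L(4,1)$ differ by $4$. Therefore $\langle\chi^2,z_a\rangle=\chi(g_a)$, and $z_1,z_2$ are independent.

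Multiplication by the generator $\eta$ of $\Omega_1^{\Spin}$ maps $E^\infty_{2,1}$ onto $E^\infty_{2,2}$. But $\eta l_a=0$ by the computation for $\Z/4$, and $m_a\eta=0$ since $m_a$ is even. Thus $\eta z_a=0$ for $a=1,2$, and the lemma follows.
\end{proof}

Let $C$ be a topological $h$-cobordism between compact $3$-manifolds $Y'$ and $Y$, with a given product structure on its side boundary. It determines a homotopy equivalence $Y'\to Y$ that is a homeomorphism on the boundary, uniquely up to homotopy rel boundary.

\begin{prop}\label{p:product}
Suppose that $Y$ is connected and oriented, and is either a spherical space form or aspherical with nonempty boundary. Suppose that the homotopy equivalence determined by $C$ is homotopic rel boundary to a homeomorphism $\varphi\colon Y'\to Y$. Then the identification $\partial C=\partial(Y\times I)$ given by $\varphi$ extends to a homeomorphism $C^{\#k}\to(Y\times I)^{\#k}$ for some $k$.
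\end{prop}

\begin{proof}
By the hypothesis on $\varphi$, the identification extends to a homotopy equivalence $f\colon C\to Y\times I$. Put $\pi=\pi_1(Y)$, and form the closed manifold $D=C\cup-(Y\times I)$, which maps to $Y$ and so to $B\pi$. It suffices to find a spin structure on $D$ for which
\[ [D]=0\in\Omega_4^{\TSpin}(B\pi). \]
Indeed, Kreck's theorem then applies with $B=B\pi\times B\TSpin$, because $\pi_2(B)=0$.

Suppose first that $Y$ is aspherical with nonempty boundary. Then $Y=B\pi$ has the homotopy type of a $2$-complex. The group of topological normal invariants of $Y\times I$ rel boundary is
\[ H_4(Y;\mathbf L\langle1\rangle)=H_4(Y;\mathbf L)\cong\Z\oplus H_2(Y;\Z/2), \]
and the surgery obstruction map to $L_4^h(\Z\pi)$ is the assembly map. It is injective, since $\pi$ is torsion-free and $3$-manifold groups satisfy the Farrell--Jones conjecture in $L$-theory \cite{BFL}. The surgery obstruction of the homotopy equivalence $f$ vanishes, so $f$ is normally bordant rel boundary to the identity. As $Y\times I$ is parallelizable, a normal bordism is a spin null-bordism of $D$ over $Y$.

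Now suppose that $Y$ is a space form. Then $D$ is homotopy equivalent to $Y\times S^1$, so it is spin and has signature zero. Give $Y$ a cell structure with a single $3$-cell. The image of $[D\to Y]$ in
\[ \Omega_4^{\TSpin}(Y,Y^{(2)})\cong\Omega_1^{\Spin}=\Z/2 \]
is the class of the preimage of a generic point of $Y$. This $1$-manifold represents $[\mathrm{pt}\times S^1]\in H_1(D;\Z/2)$. Changing the spin structure of $D$ by the generator of $H^1(S^1;\Z/2)$ therefore changes its class. Choose the spin structure so that the class is zero. Then $[D]\in\Omega_4^{\TSpin}(B\pi)$ has filtration at most $2$. We have $E^\infty_{2,2}=0$ by Lemma~\ref{l:ahss}, and $E^2_{1,3}=0$. So $[D]$ lies in $\Omega_4^{\TSpin}\cong\Z$, which is detected by the signature. Hence $[D]=0$.
\end{proof}

\subsection{From homeomorphisms to stable diffeomorphisms}

We can now show that the exterior is stably a topological invariant.

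\begin{prop}\label{p:exterior}
Let $h\colon\cO_0\to\cO_1$ be a homeomorphism of topological orbifolds with linear neighborhoods. For some $k$ there is a homeomorphism $g\colon M_0^{\#k}\to M_1^{\#k}$ whose restriction to the boundary is an admissible diffeomorphism, and which induces the same isomorphism as $h$ on the fundamental groups of the regular parts.
\end{prop}

\begin{proof}
Orient $\cO_1$ so that $h$ preserves orientation. The normal vector bundle of a locally flat surface in a $4$-manifold is unique up to bundle isomorphism and ambient isotopy \cite[Section 9.3]{FQ}. We may therefore isotope $h\colon\cO_0\setminus\Lambda_0\to\cO_1\setminus\Lambda_1$ so that it takes $\nu_0$ to $\nu_1$ by a fiberwise isometry. The isotopy need not extend over $\Lambda_0$. We obtain a homeomorphism between the manifolds
\[ \widehat M_i=\cO_i\setminus(\Lambda_i\cup\Int\nu_i)=M_i\cup\big(Y_i\times(0,1]\big). \]

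The boundary of $\widehat M_i$ is a circle bundle over $F_i$, a surface with cylindrical ends. A homeomorphism of such surfaces is isotopic to a diffeomorphism that, on the ends, is a product with the identity of $(0,1]$. Cover this isotopy by bundle maps, deform the final bundle map so that it is smooth and a product on the ends, and extend over a collar of $\partial\widehat M_0$. We still write $h\colon\widehat M_0\to\widehat M_1$ for the result.

Let $E_i(t)=Y_i\times(0,t]$. These sets form a basis of neighborhoods of infinity, so we can choose $t,s,t'$ with
\[ E_1(1)\supset h(E_0(t))\supset E_1(s)\supset h(E_0(t')), \]
each set being a neighborhood of the next. The composite of any two consecutive inclusions is a homotopy equivalence, and hence so is each inclusion. Let $C$ be the closure of $E_1(1)\setminus h(E_0(t))$. It is a deformation retract of $E_1(1)$. It follows that $C$ is an $h$-cobordism from $h(Y_0\times\{t\})\cong Y_0$ to $Y_1\times\{1\}$, with side boundary $\partial Y_1\times[t,1]$.

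\smallskip
\noindent\textit{Claim: The homotopy equivalence $Y_0\to Y_1$ determined by $C$ is homotopic rel boundary to a diffeomorphism $\varphi$.}
\smallskip

Granting the claim, Lemma~\ref{l:links} lets us apply Proposition~\ref{p:product} to each component of $C$. After stabilizing each of them, we obtain homeomorphisms
\[ \big(M_0\cup(Y_0\times[t,1])\big)^{\#k}\ \xrightarrow{\ h\ }\ (M_1\cup C)^{\#k}\ \longrightarrow\ \big(M_1\cup(Y_1\times[t,1])\big)^{\#k}. \]
The second one is the identity on $M_1$ and on $\partial Y_1\times[t,1]$. So the composite induces $h_*$ on fundamental groups. It restricts to $\varphi$ on $Y_0\times\{t\}$, and to the smooth bundle map $h$ on the rest of the boundary. Absorbing the collars $Y_i\times[t,1]$ into $M_i$ gives $g$.

We prove the claim one component at a time. If $\partial Y_0\ne\emptyset$, both components are Haken and the homotopy equivalence is already a diffeomorphism on the boundary. By Waldhausen's theorem (\cite{Wa}, \cite[Theorem 13.6]{He}) it is homotopic rel boundary to a homeomorphism, and hence to a diffeomorphism.

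Otherwise $Y_i=S^3/\Gamma_i$, and the homotopy equivalence has degree one and induces an isomorphism $\theta\colon\Gamma_0\to\Gamma_1$. The map $h$ between the corresponding ends gives a homeomorphism between neighborhoods of the cone points of the spaces $\R^4/\Gamma_i$. By the uniqueness of open cone neighborhoods \cite{Kw}, its germ extends to a homeomorphism of the whole cones. This lifts to a $\theta$-equivariant homeomorphism of $\R^4$. Topologically conjugate orthogonal transformations of $\R^n$, $n\le5$, are linearly conjugate \cite{CS2}. So $\gamma$ and $\theta(\gamma)$ have the same trace for every $\gamma\in\Gamma_0$, and there is a $\theta$-equivariant orthogonal map of $\R^4$. It descends to an isometry $\varphi\colon Y_0\to Y_1$ inducing $\theta$.

Two maps $Y_0\to Y_1$ inducing $\theta$ have degrees congruent modulo $|\Gamma_0|$, and they are homotopic if the degrees are equal \cite{Ol}. If $|\Gamma_0|>2$, it follows that $\deg\varphi=1$. If $|\Gamma_0|=2$, we arrange this by composing with a reflection when necessary. In both cases $\varphi$ is in the required homotopy class.
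\end{proof}

The last ingredient is Gompf's theorem \cite{Go}. We need it with control on the boundary and on the fundamental group, so we give the standard bordism proof in this form.

\begin{lemma}\label{l:gompf}
Let $g\colon M_0\to M_1$ be a homeomorphism of compact connected oriented smooth $4$-manifolds that is a diffeomorphism on the boundary. For some $k$, the restriction $g|_{\partial M_0}$ extends to a diffeomorphism $M_0^{\#k}\to M_1^{\#k}$ inducing $g_*$ on fundamental groups.
\end{lemma}

\begin{proof}
Use $g$ to view $W=M_1\times I$ as a topological cobordism rel boundary from $M_0$ to $M_1$. The only obstruction to extending the smooth structure of $\partial W$ over $W$ is the Kirby--Siebenmann class \cite{KS}, which lies in
\[ H^4(W,\partial W;\Z/2)\cong H_1(W;\Z/2). \]
Represent it by a smooth circle $c\subset M_1\times\{\frac12\}$. Since $W$ is orientable, $c$ has a neighborhood $S^1\times B^4$. Replace this neighborhood by $S^1\times E$, where $E$ is Freedman's $E_8$-manifold with an open ball removed, and call the result $W'$. Since $E$ is simply connected, both inclusions $M_i\to W'$ induce isomorphisms on $\pi_1$, and these differ by $g_*$.

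Give $S^1\times S^3$ its standard smooth structure. The obstruction for $W'$ is the sum of the relative obstructions for its two pieces. As $\ks(E)=1$, it equals $[c]+[c]=0$. Hence $W'$ is a smooth cobordism.

Let $W'\to B\to BSO$ be the normal $1$-type of $W'$. Thus $\pi_1(B)=\pi_1(W')$, and $\pi_2(B)$ is the image of $w_2\colon\pi_2(W')\to\Z/2$. By the Mayer--Vietoris sequence of the universal cover, for either value of $i$ the module $\pi_2(W')$ is generated by $\pi_2(M_i)$ and $\pi_2(E)$. Since $E$ is spin, $\pi_2(M_i)\to\pi_2(B)$ is onto. Both maps $M_i\to B$ are therefore $2$-connected, and Kreck's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $h\colon\cO_0\to\cO_1$ be a homeomorphism of smooth orbifolds, and choose smooth linear neighborhoods. Proposition~\ref{p:exterior} and Lemma~\ref{l:gompf} give a diffeomorphism $M_0^{\#k}\to M_1^{\#k}$ that is admissible on the boundary and induces $h_*$. By Lemma~\ref{l:extend} it extends to a diffeomorphism of orbifolds $\Phi\colon\cO_0^{\#k}\to\cO_1^{\#k}$.

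Now let $\cO_i=X_i/G$, with $h$ induced by an equivariant homeomorphism. The $k$-fold stabilization of $X_i$ is the orbifold covering of $\cO_i^{\#k}$ classified by a homomorphism $\rho_i\colon\pi_1^{\rm orb}(\cO_i)\to G$, and $\rho_1h_*$ is conjugate to $\rho_0$. The fundamental group of the regular part surjects onto $\pi_1^{\rm orb}$, so $\rho_1\Phi_*$ is also conjugate to $\rho_0$. Hence $\Phi$ lifts to a $G$-equivariant diffeomorphism.
\end{proof}

\begin{remark}\label{r:orientation}
Kreck \cite{Kr1} showed that $\mathbb{RP}^4\#K3$ and $\mathbb{RP}^4\#11(S^2\times S^2)$ are homeomorphic but not stably diffeomorphic. Their universal covers carry an exotic pair of orientation-reversing involutions, which stays exotic after any number of stabilizations.
\end{remark}

\section{Which actions can be smoothed?}

For a compact connected topological $4$-manifold $M$, let $\ks(M)\in H^4(M,\partial M;\Z/2)=\Z/2$ be the Kirby--Siebenmann invariant relative to the unique smooth structure on $\partial M$. It is additive under connected sums and under gluing along boundary components, and it vanishes if and only if $M^{\#k}$ is smoothable for some $k$ \cite[Sections 8.6 and 10.2]{FQ}. We apply this to the exterior.

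\begin{proof}[Proof of Theorem~\ref{t:smoothing}]
The hypothesis on isotropy groups says that the graph $\Lambda$ of $\cO=X/G$ is a finite set. It holds if $G$ is cyclic, and also if $|G|$ is odd, since every noncyclic finite subgroup of $SO(3)$ has even order.

Let $N$ be a union of small disjoint round balls in linear charts at the points of $\Lambda$. In these charts, $F$ has a tubular neighborhood that is a product in the radial direction. By the relative existence theorem for normal bundles \cite[Section 9.3]{FQ}, it extends over the rest of $F$. After shrinking its fibers we obtain a linear neighborhood $(N,\nu)$. Let $M$ be the exterior, and define
\[ \ks_G(X)=\ks(M). \]
By Proposition~\ref{p:exterior}, this depends only on the equivariant homeomorphism type of $X$. It is unchanged by stabilization.

If some stabilization of $X$ is smoothable, we may compute with a smooth exterior, and so $\ks_G(X)=0$. Conversely, if $\ks_G(X)=0$, then $M^{\#k}$ has a smooth structure for some $k$. The orbifold $N\cup\nu$ is smooth as well. The homeomorphism of $3$-manifolds that glues the two is isotopic to a diffeomorphism. So $\cO^{\#k}$ is homeomorphic to a smooth orbifold, and the corresponding orbifold covering is a smooth model for the $k$-fold stabilization of $X$.

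Finally, $X$ is the union of the preimage of $N\cup\nu$, which is smooth, and a $|G|$-sheeted covering of $M$. Since the Kirby--Siebenmann class pulls back under coverings, $\ks(X)=|G|\cdot\ks(M)$.
\end{proof}

\begin{remark}
For $|G|$ even the formula gives $\ks(X)=0$, as Kwasik and Vogel \cite{KV} proved for involutions. In this case $\ks_G$ is not determined by the underlying manifold up to stable smoothability. Summing a smooth action with $|G|$ copies of the $E_8$-manifold along a free orbit gives an action with $\ks_G=1$ on a manifold with $\ks=0$. After stabilizing, the manifold becomes smoothable but the action does not.
\end{remark}

\end{document}
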